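\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\begin{document}
\title[The integral homology of moduli spaces of curves]{Stable cohomology of mapping class groups and the integral homology of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harer's theorem implies that the rational homology of the coarse moduli space $M_g$ of curves stabilizes as $g\to\infty$, but it leaves open what happens with integer coefficients. We show that the integral homology, and the mod $p$ homology for every prime $p$, fail to stabilize in every degree $i\geq 2$. The same holds with marked points. We also describe $\pi_2(M_g)$ in terms of the finite subgroups of the mapping class group, and prove that its minimal number of generators is $4^{(1+o(1))\sqrt{2g}}$.
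\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma_{g,n}$ be the mapping class group of a closed oriented surface of genus $g$ with $n$ labelled marked points. Let $T_{g,n}$ be its Teichm\"uller space, and let $M_{g,n}=T_{g,n}/\Gamma_{g,n}$ be the coarse moduli space of curves. We omit $n$ when it is zero. Harer \cite{H2} proved that $H_i(\Gamma_{g,n};\Z)$ is independent of $g$ once $g$ is large (see also Ivanov \cite{Iv}). Madsen and Weiss \cite{MW} identified the stable homology, and Galatius \cite{Ga} computed it mod $p$.

These theorems describe the moduli stack. They carry over to the variety $M_{g,n}$ only rationally, a distinction stressed in \cite{EG}. Maclachlan \cite{Ma} showed that $M_g$ is simply connected, so its first homology is stable. As far as we know, it has remained open in every degree $i\geq2$ whether $H_i(M_g;\Z)$ stabilizes, and $\pi_2(M_g)$ has been known for large $g$ only up to torsion. One might expect stability. The curves with automorphisms have complex codimension $g-2$, so their complement in $M_g$ has the integral homology of $\Gamma_g$ through degree $2g-6$. We prove that stability fails in every such degree and at every prime.

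\begin{thm}\label{main}
Fix a prime $p$ and integers $i\geq2$ and $n\geq0$. For all sufficiently large $g$ such that $p-1$ divides $2g$, the group $H_i(M_{g,n};\Z)$ contains a direct sum of at least $2^{\sqrt g/p}$ copies of $\Z/p$. If $i=2$, the divisibility condition can be dropped.
\end{thm}

In degree two we can say more. Let $L_g$ be the group of conjugation invariant functions from the finite order elements of $\Gamma_g$ to $\Q/\Z$ that restrict to a homomorphism on every finite subgroup. One such function $\lambda$ records the determinant of an automorphism of a curve on its holomorphic $1$-forms. Call a finite cyclic subgroup \emph{asymmetric} if its normalizer centralizes it.

\begin{thm}\label{pi2}
For $g\geq4$ the group $L_g$ is finite and
$$\pi_2(M_g)\cong H_2(M_g;\Z)\cong\Z\oplus L_g/\langle\lambda\rangle .$$
If the prime $p$ does not divide $2g-2$, then the $p$-part of $L_g$ has order $p^\nu$, where $\nu$ is the number of conjugacy classes of nontrivial asymmetric cyclic $p$-subgroups of $\Gamma_g$.
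\end{thm}

\begin{thm}\label{growth}
As $g\to\infty$, the minimal number of generators of $\pi_2(M_g)$ and the logarithm of the order of its torsion subgroup are both
$$4^{(1+o(1))\sqrt{2g}}.$$
\end{thm}

We say that a sequence of groups \emph{stabilizes} if its isomorphism type is eventually constant. The theorems have the following consequences.

\begin{cor}\label{never}
Let $R$ be $\Z$ or a field of positive characteristic, and fix $n$. Then $H_i(M_{g,n};R)$ stabilizes as $g\to\infty$ if and only if $i\leq1$.
\end{cor}

\begin{cor}\label{example}
If $g\geq5$ and $p=2g+1$ is prime, the $p$-torsion of $\pi_2(M_g)$ is a direct sum of $\lfloor (g-2)/3\rfloor$ copies of $\Z/p$. For example, $\pi_2(M_5)$ contains $\Z/11$.
\end{cor}

For $p=2$ and $p=3$ the divisibility condition in Theorem \ref{main} always holds, so the number of generators of $H_i(M_{g,n};\Z)$ tends to infinity for every $i\geq2$. We do not know whether the condition is needed when $i\geq3$ and $p\geq5$, and we determine the exact growth rate only for $i=2$.

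The method comes from Jensen \cite{J}, who proved that certain integral cohomology groups of moduli spaces of graphs never stabilize. Objects with $p$-symmetry give classes in the upper rows of the equivariant spectral sequence. Stability for the group leaves these classes no room to survive, so they must create torsion in the bottom row, which is the cohomology of the quotient. Jensen, building on Glover and Mislin \cite{GM}, takes $p$ so large compared with the rank that the whole $p$-singular locus can be listed. His primes therefore grow with the rank.

For a fixed prime and large genus we have no such list. We use instead the fact that a character of order $p$ of a cyclic $p$-group vanishes on all proper subgroups. Classes on a stratum of maximal cyclic $p$-symmetry then extend by zero, whatever the rest of the singular locus looks like. Strata of cyclic covers have been studied as parts of the singular locus of $M_g$, notably in \cite{C,Ku,BCI}. The curves behind Corollary \ref{example} are classical, and their enumeration can be found in \cite{Ku,X}.

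We write $d(A)$ for the minimal number of generators of an abelian group $A$. This number does not increase on passing to a subquotient. A character is a homomorphism to $\Q/\Z$, and we regard $\Z/p$ as a subgroup of $\Q/\Z$.

Section \ref{basics} collects the facts we quote. Section \ref{second} proves Theorem \ref{pi2}, Corollary \ref{example} and the upper bound in Theorem \ref{growth}. In Section \ref{symmetry} we construct many strata of maximal cyclic symmetry, and in Section \ref{last} we use them to prove the lower bounds.

\section{Basics about spectral sequences and $\Gamma_{g,n}$}\label{basics}

Suppose that a group $\Gamma$ acts on a simplicial complex $X$, and that the stabilizer $\Gamma_\delta$ of each simplex $\delta$ is finite and fixes $\delta$ pointwise. There is a spectral sequence \cite[Chapter VII]{B}
\begin{equation}\label{ss}
E_1^{a,b}=\prod_{[\delta]}H^b(\Gamma_\delta;\Z)\ \Rightarrow\ H_\Gamma^{a+b}(X;\Z),
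\end{equation}
where $[\delta]$ runs over the orbits of $a$-simplices. It is natural with respect to subgroups and invariant subcomplexes. When $X$ is contractible it converges to $H^*(\Gamma;\Z)$.

We need only its three lowest rows. Row $0$ is the cellular cochain complex of $X/\Gamma$, and row $1$ is zero. Since $H^2(F;\Z)$ is the character group of a finite group $F$, an element of $E_1^{a,2}$ is a rule $f$ assigning to each oriented $a$-simplex $\delta$ a character $f(\delta)$ of $\Gamma_\delta$. The rule changes sign with the orientation and satisfies $f(\gamma\delta)(\gamma\sigma\gamma^{-1})=f(\delta)(\sigma)$. If $\delta_j$ denotes the $j$th face of $\delta$, then
$$(d_1f)(\delta)=\sum_j(-1)^jf(\delta_j)|_{\Gamma_\delta}.$$
Because row $1$ vanishes, the only later differential leaving row $2$ is
\begin{equation}\label{d3}
d_3\colon E_3^{a,2}\longrightarrow E_3^{a+3,0}=H^{a+3}(X/\Gamma;\Z).
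\end{equation}

From now on $g\geq3$, $\Gamma=\Gamma_{g,n}$ and $X=T_{g,n}$. The space $X$ is a contractible manifold on which $\Gamma$ acts smoothly and properly. The stabilizer of a point is the automorphism group of the corresponding pointed curve \cite{FM}. To get a triangulation of the kind required above, apply Illman's theorem \cite{Il} to the quotient of $X$ by a torsion free normal subgroup of finite index, then lift and subdivide. The quotient $M_{g,n}$ is a quasi-projective variety, so its homology is finitely generated. In particular, $H_i(M_{g,n};\Z)$ and $H^{i+1}(M_{g,n};\Z)$ have isomorphic torsion subgroups.

We use four further results.

\begin{itemize}
\item[(A)] Every finite subgroup $F$ of $\Gamma$ fixes a point of $X$ \cite{Ke}. The fixed set $X^F$ is the Teichm\"uller space of the quotient surface, marked at the branch points and at the images of the marked points, and so is contractible. A homeomorphism normalizing $F$ acts on $X^F$ through the homeomorphism it induces on the quotient \cite{MH}.

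\item[(B)] For fixed $i$ and $n$, the group $H^i(\Gamma_{g,n};\Z)$ is finitely generated and is independent of $g$ for large $g$ \cite{H2,Iv}. The group $\Gamma_{g,n}$ is perfect \cite{FM}. For $g\geq4$ we have $H_2(\Gamma_g;\Z)\cong\Z$ \cite{H1,KS}, and $H^2(\Gamma_g;\Z)$ is generated by the first Chern class of the Hodge bundle \cite{AC}.

\item[(C)] Let $\sigma\in\Gamma_g$ have finite order $q\geq2$, and realize it as an automorphism of a curve. Identify $\langle\sigma\rangle$ with $\Z/q$ by sending $\sigma$ to $1$. The monodromy of a small positive loop around a branch point of the quotient is a nonzero element of $\Z/q$, the \emph{label} of that point. The multiset $\{c_1,\ldots,c_r\}$ of labels is the \emph{datum} of $\sigma$. If the quotient has genus $h$, then
\begin{equation}\label{RH}
\sum_jc_j=0,\qquad 2g-2=q(2h-2)+\sum_j\bigl(q-\gcd(c_j,q)\bigr).
\end{equation}
Conversely, if a multiset satisfies \eqref{RH} for some $h\geq0$ and contains a unit, then it is the datum of some $\sigma$. Two elements of order $q$ are conjugate if and only if they have the same datum \cite{N}. Replacing $\sigma$ by $\sigma^u$, for a unit $u$, multiplies all labels by $u^{-1}$. Finally, $q\leq4g+2$ \cite{FM}.

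\item[(D)] Let $P$ be a Sylow $p$-subgroup of a finite group $F$. By the focal subgroup theorem, a character of $P$ that takes equal values on $F$-conjugate elements extends uniquely to a character of $F$ with the same image. By Burnside's theorem this applies to every character of $P$ if $P$ is central in its normalizer \cite[Chapter 5]{Is}.
\end{itemize}

By (C), a cyclic subgroup of $\Gamma_g$ is asymmetric exactly when the datum of a generator is preserved by no unit other than $1$.

\section{The second homology group}\label{second}

In this section $n=0$. Let $K_g$ be the number of conjugacy classes of finite order elements of $\Gamma_g$, which is finite by (C). Evaluation at a representative $\sigma$ of each class embeds $L_g$ in a product of $K_g$ cyclic groups, the factor for $\sigma$ having the same order as $\sigma$. Hence
\begin{equation}\label{Lbound}
d(L_g)\leq K_g,\qquad |L_g|\leq(4g+2)^{K_g}.
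\end{equation}

\begin{proof}[Proof of Theorem \ref{pi2}]
An element of $E_2^{0,2}$ is an equivariant choice of a character of each vertex stabilizer, such that the characters at the two ends of an edge agree on the stabilizer of that edge. By (A), the fixed set of a finite order element $\sigma$ is nonempty and connected, so all of these characters that are defined at $\sigma$ take the same value there. Since every finite subgroup fixes a vertex, this identifies $E_2^{0,2}$ with $L_g$. The spectral sequence \eqref{ss} thus gives an exact sequence
$$H^2(\Gamma_g;\Z)\longrightarrow L_g\xrightarrow{\ d_3\ }H^3(M_g;\Z)\longrightarrow H^3(\Gamma_g;\Z).$$
The first map is restriction to finite subgroups, so by (B) its image is $\langle\lambda\rangle$. The last group is torsion free because $H_2(\Gamma_g;\Z)$ is. The torsion subgroup of $H^3(M_g;\Z)$, and hence that of $H_2(M_g;\Z)$, is therefore isomorphic to $L_g/\langle\lambda\rangle$. The rank of $H_2(M_g;\Z)$ equals that of $H_2(\Gamma_g;\Z)$, which is one. As $M_g$ is simply connected, the Hurewicz theorem completes the first assertion.

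Now suppose that $p\nmid 2g-2$. By (D), the $p$-part of $L_g$ is the group of conjugation invariant functions $f$ on the elements of $p$-power order that are homomorphisms on all finite $p$-subgroups. A finite $p$-group acting on a curve of genus $g$ has a number of fixed points congruent to $2-2g$ mod $p$. It therefore has a fixed point, and so is cyclic.

Let $P=\langle\sigma\rangle$ be such a group, and let $U$ be the group of units preserving the datum of $\sigma$. The order of $U$ divides the number of unit labels. This is the number of fixed points of $\sigma$, so $|U|$ is prime to $p$. If $P$ is not asymmetric, it follows that $\sigma$ is conjugate to $\sigma^u$ for some $u\not\equiv1\pmod p$, and the same is then true of every power of $\sigma$.

We construct $f$ one conjugacy class of subgroups at a time, by increasing order. If $P$ is not asymmetric, then $f$ must vanish on $P$, and it already vanishes on the proper subgroups of $P$. If $P$ is asymmetric, its generators are pairwise nonconjugate, and we may choose for $f(\sigma)$ any of the $p$ solutions of $pf(\sigma)=f(\sigma^p)$. This gives exactly $p^\nu$ functions.
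\end{proof}

\begin{proof}[Proof of Corollary \ref{example}]
Here $p\nmid2g-2$, and there are no elements of order $p^2$ since $p^2>4g+2$. So the $p$-part of $L_g$ is $(\Z/p)^\nu$. For $q=p$, equation \eqref{RH} forces $h=0$ and $r=3$. Up to scalars there are $p-2$ ordered triples of units with sum zero. Permuting the entries gives one orbit of size $3$, represented by $(1,1,-2)$. If $p\equiv1\pmod3$ there is also one orbit of size $2$, represented by the three cube roots of unity. All other orbits have size $6$. Only the cube roots of unity are preserved by a nontrivial scalar, so $\nu=\lfloor(p+1)/6\rfloor=\lfloor(g+1)/3\rfloor$.

On the curve $y^2=x^p-1$, let $\sigma$ multiply $x$ by a primitive $p$th root of unity $\zeta$. Its determinant on the forms $x^{j-1}dx/y$, $1\leq j\leq g$, is $\zeta^{g(g+1)/2}\neq1$. Thus the $p$-part of $\lambda$ is nonzero, and the $p$-torsion of $\pi_2(M_g)$ has rank $\nu-1$.
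\end{proof}

\begin{lemma}\label{upper}
$K_g\leq4^{(1+o(1))\sqrt{2g}}$.
\end{lemma}

\begin{proof}
By (C) it suffices to bound the number of data for each order $q\leq4g+2$. A label of additive order $m$ contributes $q(1-1/m)\geq q/2$ to the last sum in \eqref{RH}, and that sum is less than $2g+2q$. Hence $r\leq4g/q+4$. If $q>g^{2/3}$, there are therefore only $\exp O(g^{1/3}\log g)$ data.

Suppose that $q\leq g^{2/3}$, and put $m_0=\lceil\log g\rceil$. At most $m_0^2$ elements of $\Z/q$ have order at most $m_0$. Their multiplicities can be chosen in at most $(2g+5)^{m_0^2}=\exp O(\log^3g)$ ways. The number of other labels is at most
$$s=\left\lfloor\frac{2g+2q}{q(1-1/m_0)}\right\rfloor,$$
so they can be chosen in at most $\binom{s+q}{s}$ ways. The binary entropy function satisfies $H(x)\leq2\sqrt{x(1-x)}$, whence $\binom{s+q}{s}\leq4^{\sqrt{sq}}$. Finally $sq\leq(1+o(1))2g$.
\end{proof}

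\section{Symmetry groups of curves}\label{symmetry}

We return to general $n$. Write $N(P)$ for the normalizer in $\Gamma$ of a subgroup $P$. Call a nontrivial cyclic $p$-subgroup $P$ \emph{isolated} if it is asymmetric and is a Sylow $p$-subgroup of the stabilizer of every point of $X^P$.

An isolated subgroup $P$ \emph{carries an $a$-torus} if there are a subgroup $A\cong\Z^a$ of $N(P)$ acting freely on $X^P$, and a class
$$u\in H^a(X^P/N(P);\Z/p)$$
whose pullback to $X^P/A$ is nonzero. By (A), the space $X^P/A$ has the homotopy type of an $a$-dimensional torus. Every isolated subgroup carries a $0$-torus.

Throughout this section $\sigma$ has order $q=p^e$ and $P=\langle\sigma\rangle$. A label is \emph{simple} if it is a unit and occurs exactly once in the datum. A branch point with a unit label has a single preimage, which is fixed by $\sigma$. If there are at least $n$ simple labels, we mark the points above $n$ of them and so regard $P$ as a subgroup of $\Gamma_{g,n}$. Asymmetry and nonconjugacy in $\Gamma_g$ imply the same properties in $\Gamma_{g,n}$.

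\begin{lemma}\label{isolated}
Suppose that $P$ is asymmetric in $\Gamma_g$, that the quotient has genus $h$, and that there are at least $2h+3$ simple labels. Then $P$ is isolated.
\end{lemma}

\begin{proof}
Let $C$ be the curve at a point of $X^P$. If $P$ is not a Sylow subgroup of the stabilizer, then it is normal of index $p$ in a group $P'$ of automorphisms of $C$. By asymmetry $P'$ centralizes $\sigma$. The group $P'/P$ therefore acts faithfully on $C/P$ and preserves labels, so it fixes at least $2h+3$ points. But a nontrivial automorphism of a curve of genus $h$ has at most $2h+2$ fixed points.
\end{proof}

\begin{lemma}\label{torus}
Suppose in addition that $h=0$ and that there are at least $a+3$ simple labels. Then $P$ carries an $a$-torus.
\end{lemma}

\begin{proof}
Let $x_0,\ldots,x_{a+2}$ be branch points with simple labels. At each point of $X^P$, the quotient curve has a unique coordinate in which $x_0$, $x_{a+1}$ and $x_{a+2}$ are $0$, $1$ and $\infty$. For $1\leq j\leq a$, let $z_j\colon X^P\to\C^*$ be the coordinate of $x_j$. These functions are continuous by (A). They are invariant under $N(P)$, because $N(P)$ centralizes $\sigma$ and each $x_j$ is recognized by its label. Let $\theta$ generate $H^1(\C^*;\Z)$, and let $u$ be the mod $p$ reduction of $z_1^*\theta\cup\cdots\cup z_a^*\theta$ on $X^P/N(P)$.

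Choose nested discs $D_1\subset\cdots\subset D_a$ in the quotient sphere, with disjoint boundaries, so that the branch points in $D_k$ are exactly $x_0,\ldots,x_k$. The Dehn twist about $\partial D_k$ fixes every branch point. It therefore preserves the monodromy of the cover, and lifts to a homeomorphism commuting with $\sigma$. Choose the lift $t_k$ that fixes the fibre over a chosen unbranched point away from the discs and the supports of the twists. The commutator of $t_j$ and $t_k$ is a deck transformation fixing this fibre, so it is trivial.

The $t_k$ act on $X^P$ as the twists about disjoint, essential, pairwise nonisotopic curves of the marked sphere. Hence they generate a group $A\cong\Z^a$ acting freely on $X^P$. The loop in $X^P/A$ corresponding to $t_k$ turns $D_k$ through one full rotation. Along it $z_j$ has winding number $\pm1$ if $j\leq k$, and $0$ if $j>k$. The matrix of winding numbers has determinant $\pm1$, so $u$ is nonzero on $X^P/A$.
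\end{proof}

It remains to count the subgroups to which these lemmas apply. Given $g$ and $p$, let $h$ be the least nonnegative integer with
$$2h\equiv2g\pmod{p-1}.$$
Then $h<p$, and $h=0$ if $p-1$ divides $2g$. Let $\varphi=q(1-1/p)$ be the number of units in $\Z/q$.

\begin{lemma}\label{count}
Let $q=p^e$ and $t$ vary with $g$ in such a way that $q/\sqrt g$ stays between two positive constants and $pe+t=O(g^{1/3})$. Then there is an integer $\ell=2g/q+o(\sqrt g)$ for which $\Gamma_g$ has at least
$$\binom{\ell+\varphi}{\ell}\exp(-o(\sqrt g))$$
conjugacy classes of asymmetric cyclic subgroups of order $q$ with quotient genus $h$ and at least $t$ simple labels.
\end{lemma}

\begin{proof}
We first arrange the genus. Put
$$R=2g-2-q(2h-2),\qquad r=\lceil R/(q-1)\rceil,\qquad\Delta=r(q-1)-R .$$
By the choice of $h$, both $R$ and $\Delta$ are divisible by $p-1$. Also $0\leq\Delta<p^e-1$. For $r$ labels, the second equation of \eqref{RH} says that $\sum_j(\gcd(c_j,q)-1)=\Delta$.

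A multiple of $p-1$ that is less than $p^{v+1}-1$ is at most $p(p^v-1)$. Subtracting greedily for $v=e-1,\ldots,1$, we can therefore write
$$\Delta=\sum_{k=1}^s(p^{v_k}-1),\qquad 1\leq v_k\leq e-1,\quad s\leq p(e-1).$$
Take $p^{v_1},\ldots,p^{v_s}$ as the nonunit labels. The genus equation then holds for any choice of $\ell=r-s$ unit labels, and $\ell=2g/q+O(pe)$. When $p=2$, reducing that equation mod $2$ shows that $\ell$ is even.

Next we choose the unit labels. Fix $t$ distinct units, to be used once each, and call them reserved. Choose any multiset of $\ell-t-2$ unreserved units. We complete it with two more unreserved units so that the sum of all labels is zero. This is possible for the following reason. For odd $p$, every residue is an ordered sum of two units in at least $q/3$ ways. For $p=2$, the required residue is even, and it is such a sum in $q/2$ ways. At most $2t$ of these ways involve a reserved unit, and $2t<q/3$ for large $g$.

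Each datum arises from at most $q^2$ of our choices. Writing $B=\binom{\ell+\varphi}{\ell}$, we obtain at least
$$\frac1{q^2}\binom{\ell+\varphi-2t-3}{\ell-t-2}\ \geq\ \frac{B}{q^2(\ell+\varphi)^{2t+3}}\ =\ B\exp(-o(\sqrt g))$$
data.

Finally we discard the symmetric ones. A unit of multiplicative order $k\geq2$ permutes the units in orbits of size $k$. It preserves no multiset of $\ell$ units unless $k$ divides $\ell$, and in that case it preserves at most
$$\binom{\ell/k+\varphi/k}{\ell/k}\leq B^{1/k}\leq B^{1/2}$$
of them. So at most $qB^{1/2}$ of our data are symmetric. This is negligible, since $B\geq2^{\min(\ell,\varphi)}$ and both $\ell$ and $\varphi$ are at least a constant times $\sqrt g$. By (C) all the remaining data are realized, and a conjugacy class of subgroups accounts for at most $q$ of them.
\end{proof}

\section{The integral homology of the quotient is unbounded}\label{last}

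We now show that, with a bounded number of exceptions, each of these subgroups contributes its own copy of $\Z/p$ to the homology of $M_{g,n}$.

\begin{lemma}\label{extend}
Let $P$ be an isolated $p$-subgroup and let $\chi\colon P\to\Z/p$ be onto. There is a cochain map
$$\iota_P\colon C^*(X^P/N(P);\Z/p)\longrightarrow E_1^{*,2}$$
such that $\iota_P(u)$ vanishes on all simplices outside $\Gamma\cdot X^P$, and $\iota_P(u)(\delta)|_P=u(\delta)\chi$ for every simplex $\delta$ of $X^P$.
\end{lemma}

\begin{proof}
Regard $u$ as an $N(P)$-invariant cochain on $X^P$. For a simplex $\delta$ of $X^P$, fact (D) extends $\chi$ uniquely to a character $\chi_\delta\colon\Gamma_\delta\to\Z/p$. Put $\iota_P(u)(\delta)=u(\delta)\chi_\delta$. Extend this rule equivariantly to $\Gamma\cdot X^P$, and by zero to all other simplices.

To see that the rule is well defined, suppose that $\delta$ and $\delta'=\gamma\delta$ are both oriented simplices of $X^P$. Then $P$ and $\gamma P\gamma^{-1}$ are Sylow subgroups of $\Gamma_{\delta'}$. After multiplying $\gamma$ on the left by an element of $\Gamma_{\delta'}$, which changes neither the oriented simplex nor any character of its stabilizer, we may assume that $\gamma\in N(P)$. Then $u(\delta')=u(\delta)$. Since $\gamma$ centralizes $P$, uniqueness shows that it carries $\chi_\delta$ to $\chi_{\delta'}$.

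We check that $\iota_P$ commutes with the differentials. If $\delta$ lies in $X^P$, so do its faces, and $\chi_{\delta_j}|_{\Gamma_\delta}=\chi_\delta$ by uniqueness. This gives the required identity on $\Gamma\cdot X^P$.

Suppose instead that $\delta$ is not in $\Gamma\cdot X^P$ but has a face $\delta_j$ that is. After translating, we may assume that $\delta_j$ lies in $X^P$. A Sylow $p$-subgroup of $\Gamma_\delta$ is conjugate in $\Gamma_{\delta_j}$ to a subgroup of $P$. That subgroup is proper, as otherwise a translate of $\delta$ would lie in $X^P$. Since $P$ is cyclic, $\chi$ vanishes on it, and so $\chi_{\delta_j}$ vanishes on $\Gamma_\delta$. Thus $(d_1\iota_P(u))(\delta)=0$, as required.
\end{proof}

\begin{lemma}\label{torsion}
Let $i\geq2$. Suppose that $\Gamma$ has $m$ pairwise nonconjugate isolated $p$-subgroups, each carrying an $(i-2)$-torus. Then $H_i(M_{g,n};\Z)$ contains a direct sum of at least $m-d(H^i(\Gamma;\Z))$ copies of $\Z/p$.
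\end{lemma}

\begin{proof}
Put $a=i-2$. Let $P_1,\ldots,P_m$ be the subgroups, and let $A_j$ and $u_j$ be the group and the class belonging to $P_j$. Lemma \ref{extend} gives a homomorphism
$$V=(\Z/p)^m\longrightarrow E_2^{a,2},\qquad(y_1,\ldots,y_m)\longmapsto\sum_jy_j\,\iota_{P_j}(u_j).$$

For each $j$, restrict \eqref{ss} to the action of $A_j\times P_j$ on $X^{P_j}$. Here $P_j$ acts trivially and $A_j$ acts freely. The restricted spectral sequence is therefore that of the product $(X^{P_j}/A_j)\times BP_j$, and it degenerates at $E_2$. Its term in position $(a,2)$ is
$$H^a\bigl(X^{P_j}/A_j;\operatorname{Hom}(P_j,\Q/\Z)\bigr)\cong\operatorname{Hom}(P_j,\Q/\Z).$$
The class $\iota_{P_j}(u_j)$ restricts to a nonzero multiple of the chosen character $\chi$, because $u_j$ is nonzero on the torus. For $k\neq j$ the class $\iota_{P_k}(u_k)$ restricts to zero. Indeed $X^{P_j}$ is disjoint from $\Gamma\cdot X^{P_k}$, since at a common point $P_j$ and a conjugate of $P_k$ would be Sylow subgroups of the same stabilizer.

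Every nonzero element of $V$ thus has nonzero image in one of the degenerate spectral sequences. By naturality, it is nonzero on every page of \eqref{ss} to which it survives.

All of $V$ survives to $E_3^{a,2}$, because row $1$ is zero. Let $V_0$ be the kernel on $V$ of the differential \eqref{d3}. The elements of $V_0$ are permanent cycles, so $V_0$ embeds in $E_\infty^{a,2}$. This is a subquotient of $H^i(\Gamma;\Z)$, and hence $\dim V_0\leq d(H^i(\Gamma;\Z))$. The quotient $V/V_0$ embeds in the torsion subgroup of $H^{i+1}(M_{g,n};\Z)$, which is isomorphic to that of $H_i(M_{g,n};\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ be the power of $p$ with $\sqrt{2g}\leq q<p\sqrt{2g}$, and put $t=\max(2p+3,\,i+1,\,n)$. The hypotheses of Lemma \ref{count} hold, and $\min(\ell,\varphi)\geq(1-o(1))\sqrt{2g}/p$. That lemma therefore supplies
$$m\geq2^{(1-o(1))\sqrt{2g}/p}$$
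pairwise nonconjugate subgroups of $\Gamma_{g,n}$, all isolated by Lemma \ref{isolated}.

If $i=2$, they all carry a $0$-torus. If $p-1$ divides $2g$, then $h=0$ and they all carry an $(i-2)$-torus by Lemma \ref{torus}. In both cases Lemma \ref{torsion} applies. By (B), the number $d(H^i(\Gamma_{g,n};\Z))$ is bounded independently of $g$. So $m-d(H^i(\Gamma_{g,n};\Z))\geq2^{\sqrt g/p}$ for large $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Both upper bounds follow from Theorem \ref{pi2}, the inequalities \eqref{Lbound} and Lemma \ref{upper}.

For the lower bounds, let $p$ be the least prime that is at least $(2g)^{1/4}$, and put $q=p^2$ and $t=2h+3$. By the prime number theorem $q\sim\sqrt{2g}$, and we have $pe+t=O(g^{1/4})$. Lemma \ref{count} applies with $\ell\sim\varphi\sim\sqrt{2g}$, so that
$$\binom{\ell+\varphi}{\ell}=4^{(1+o(1))\sqrt{2g}}.$$
The subgroups it provides are isolated by Lemma \ref{isolated}. Since $d(H^2(\Gamma_g;\Z))=1$, Lemma \ref{torsion} shows that $H_2(M_g;\Z)\cong\pi_2(M_g)$ contains a direct sum of $4^{(1+o(1))\sqrt{2g}}$ copies of $\Z/p$. This gives both lower bounds.
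\end{proof}

\begin{proof}[Proof of Corollary \ref{never}]
The space $M_{g,n}$ is connected, and its fundamental group is a quotient of the perfect group $\Gamma_{g,n}$. So $H_0$ and $H_1$ stabilize. Let $i\geq2$. Theorem \ref{main} shows that for each prime $p$ the dimension of $H_i(M_{g,n};\Z)\otimes\Z/p$ is unbounded as $g$ varies. Hence $H_i(M_{g,n};\Z)$ does not stabilize. By the universal coefficient theorem, neither does $H_i(M_{g,n};R)$ for a field $R$ of characteristic $p$.
\end{proof}

\end{document}
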